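# How unstable are stringy coloured black holes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial stability of the coloured black holes of SU(2) Einstein–Yang–Mills–dilaton theory with a Gauss–Bonnet term. When the gauge function has $n$ nodes, the sphaleronic sector is known to contain $n$ unstable modes. In the gravitational sector, instability has been argued for an infinitely large horizon and extended to finite horizons by catastrophe theory. We prove that this sector contains at least $n$ unstable modes for every horizon radius. Besides regularity, we assume only that the dilaton does not increase outwards and that the radial perturbation equations are hyperbolic and free of ghosts. Above a horizon radius which is independent of $n$, the number of gravitational modes is exactly $n$, so that there are $2n$ unstable spherically symmetric modes in all.

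## I. Introduction

Black holes with non-Abelian hair exist in many theories of gravity, and most of the asymptotically flat examples are unstable [1]. Their radial perturbations split into a sphaleronic and a gravitational sector. The first is well understood: a solution whose gauge function has $n$ nodes has exactly $n$ sphaleronic instabilities, in both Einstein–Yang–Mills [2] and Einstein–Yang–Mills–dilaton theory [3,4].

The gravitational sector is harder. Numerical work finds instabilities there too, with $n$ of them where they have been counted [5–7], and instability has been proved for a Yang–Mills field on a fixed Schwarzschild background [8]. However, their number is not fixed by the nodes alone, and it can fall below $n$ when a cosmological constant is added [9].

The heterotic string effective action couples the dilaton both to the gauge field and to the Gauss–Bonnet invariant. Its coloured black holes were constructed numerically in [10,11]. They exist only above a minimum size, near which the curvature corrections are large. Kanti and Winstanley [3] showed that they retain their $n$ sphaleronic instabilities. In the gravitational sector they passed to the limit $r_h\to\infty$, where the gauge field decouples, and inferred an instability from a well in the potential. They then appealed to catastrophe theory and the numerical mass curves of [11] to reach finite $r_h$. That argument gives no count of the modes.

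Here we treat the coupled system at finite $r_h$. For the black holes specified in section II we prove the following.

**(A)** For every horizon radius, the gravitational sector has at least $n$ unstable modes.

**(B)** There is a constant $\epsilon_0>0$, independent of $n$, such that the number is exactly $n$ whenever $\alpha' e^{\phi_h}/(g^2r_h^2)\le\epsilon_0$.

Our trial functions are built from the radial derivative of the gauge function. This idea is classical in the study of reaction–diffusion equations [12]. The new work lies in including the gravitational back-reaction, and in bounding the equilibrium solutions all the way down to the minimum size.

In section II we describe the equilibrium solutions, and in section III we derive the quadratic action for the gravitational sector. Statements (A) and (B) are proved in section IV. Section V contains our conclusions.

## II. Stringy coloured black holes

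We set $8\pi G=1$ and $\alpha=\alpha'/g^2$, and take the Lagrangian and metric

$$
\frac R2-\frac14(\partial\phi)^2+\frac{\alpha e^\phi}{8}\left({\cal R}^2_{GB}-F^a_{\mu\nu}F^{a\mu\nu}\right),\qquad
ds^2=-A^2dt^2+\frac{dr^2}{N^2}+r^2d\Omega^2 . \tag{2.1}
$$

The gauge field is purely magnetic and is described by the usual function $w$.

Following [13], we use the co-ordinate $\tau\ge0$ defined by $d\tau=dr/(rN)$, with $\tau=0$ at the horizon. From now on a prime denotes $d/d\tau$. The basic variables are

$$
x=\frac{\alpha e^\phi}{r^2},\quad m=\frac{A'}{A},\quad P=-\phi',\quad v=w',\quad q=1-w^2,\quad k=1-N^2 . \tag{2.2}
$$

The following abbreviations keep the equations short:

$$
\begin{gathered}
\theta=xk,\quad \mu=mN,\quad u=xPm,\quad y=xPN,\quad b=xP^2,\quad \Sigma=u+2y+b,\\
T=1+y,\qquad V=1+\nu=(1+u)/T,\\
X=\tfrac12xv^2,\quad Y=\tfrac14xq^2,\quad Z=\tfrac14P^2,\quad S=X+Y+Z .
\end{gathered} \tag{2.3}
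$$

A bar denotes division by $T$. Second derivatives of the metric and dilaton enter through

$$
j=N',\quad \gamma=\mu-m^2-m',\quad D=P'+(m+N)P,\quad H=\Sigma-xD,\quad L=\frac{1-H}{T}. \tag{2.4}
$$

The static field equations, (6)–(10) of [10], then read

$$
2\mu=kV+\bar Z+\bar X-\bar Y,\qquad 2j=kL-\bar S,\qquad \gamma=jV+\mu L+\bar Z-\bar Y, \tag{2.5}
$$

$$
D=2xG-2X-2Y,\qquad G=2\mu j+k\gamma, \tag{2.6}
$$

$$
(Wv)'=-Wwq,\qquad W=rAx,\qquad a\equiv W'/W=m-N-P . \tag{2.7}
$$

Equations (2.5) express $G$ as an affine function of $L$:

$$
2G(L)=3k^2VL-2kV\bar S+2kL(\bar Z+\bar X-\bar Y)+2k(\bar Z-\bar Y)-(\bar Z+\bar X)^2+\bar Y^2 . \tag{2.8}
$$

Hence, for any number $\ell$,

$$
{\cal B}(\ell)\equiv1-\Sigma-T\ell+2x^2G(\ell)-2x(X+Y)=(L-\ell)\,T\Delta_r , \tag{2.9}
$$

where we define

$$
\Delta_r=1-\frac{x\theta}{T}(kV+4\mu),\qquad \Delta_t=1-\frac{x\theta}{T}(kL+4j). \tag{2.10}
$$

We consider solutions with the following three properties.

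1. *Regularity.* The functions $A^2,N^2,\phi,w$ are smooth in $r\ge r_h$. The first two have simple zeros at $r_h$ and are positive outside. At infinity $A,N\to1$, $\phi$ tends to a constant and $w\to\pm1$. The function $w$ has $n\ge1$ zeros.
2. *Monotonic dilaton.* $P\ge0$. This is the behaviour reported for the numerical solutions [3].
3. *Hyperbolicity.* $\Delta_r>0$ and $\Delta_t>0$ for $r\ge r_h$.

By (2.9), $\Delta_r$ must be non-zero if the static equations are to be solved for their highest derivatives, and it tends to unity at infinity. Section III shows that property 3 makes the perturbation equations hyperbolic and free of ghosts.

We shall need some consequences of the field equations. Put

$$
\tilde N=N-\tfrac12\theta P,\qquad K=1-\tilde N^2,\qquad s=2NT-\theta P=2\tilde N+2Ny .
$$

Then

$$
kT=K+\theta^2Z,\qquad ms=k+Z+X-Y,\qquad 2\tilde N'=kT-S . \tag{2.11}
$$

With $f=-xvwq$, we also have

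$$
\begin{gathered}
x'=-(P+2N)x,\qquad xP'=b+y-H,\qquad b'=P(b-2H),\\
u'=-m(H+u)-xP\gamma,\qquad y'=-N(H+y)+xPj,\\
X'=-(2m-P)X+f,\qquad Y'=-(P+2N)Y+f,
\end{gathered} \tag{2.12}
$$

and

$$
[rA(2mT+\theta P)]'=-[rA(P+2\theta m)]'=2rA(uk+X+Y). \tag{2.13}
$$

The sum of the two bracketed quantities is the conserved charge found in [10].

Equation (2.7) forbids a maximum of $|w|$ above unity, so $|w|\le1$ and $Y\le x/4$. At the horizon $N=P=v=0$, $m\tau\to1$ and $L=V\ge1$. There $\Delta_r>0$ gives $x_h<1$, and ${\cal B}(V)=0$ becomes

$$
3x^2V^2-2(1+2x^2Y)V+2-2xY-2x^2Y+x^2Y^2=0 .
$$

This is the horizon condition of [10]. A real root requires

$$
1-6x^2+x^3+\tfrac32x^4+\tfrac32x^5+\tfrac1{16}x^6\ge0 .
$$

The left-hand side, divided by $x^2$, is convex, and it is negative at $x=4/9$ and at $x=1$. Since $x$ is decreasing, every solution under consideration therefore has

$$
x\le x_h<4/9 . \tag{2.14}
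$$

This range includes the range $x_h<1/\sqrt6$ quoted in [3].

## III. Gravitational sector perturbations

We perturb the fields to $\phi+\eta$ and $w+\xi$, the areal radius to $re^\varrho$, and the radial line element to $re^{\varrho-\zeta}d\tau$. The perturbation of $A$ is a Lagrange multiplier. The part of the action without time derivatives is $4\pi\int rA\,{\cal L}\,d\tau\,dt$, where

$$
\begin{aligned}
{\cal L}={}&e^{\varrho-\zeta}+e^{\varrho+\zeta}\left(\hat N^2-\tfrac14\hat P^2\right)
+m\,e^{\varrho+\zeta}\left[2\hat N-\hat x\hat P\,(1-e^{2\zeta}\hat N^2)\right]\\
&-\hat x\,e^{\varrho}\left(\tfrac12e^\zeta\hat v^2+\tfrac14e^{-\zeta}\hat q^2\right),
\end{aligned} \tag{3.1}
$$

and $\hat N=N+\varrho'$, $\hat P=P-\eta'$, $\hat v=v+\xi'$, $\hat q=1-(w+\xi)^2$, $\hat x=xe^{\eta-2\varrho}$.

The linearized Hamiltonian constraint is a total derivative. Its integration constant vanishes, as shown in [3], leaving

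$$
s\zeta=-2T\varrho'-\theta\eta'+(2mT-\theta P)\varrho+\left(\tfrac12P+\theta m+\theta P\right)\eta-xv\xi . \tag{3.2}
$$

We show in section IV B that $s>0$ outside the horizon. Let ${\cal L}_2$ be the quadratic part of (3.1), with $\zeta$ given by (3.2). The potential energy of a perturbation is

$$
Q=-2\int rA\,{\cal L}_2\,d\tau . \tag{3.3}
$$

Being a second variation about a solution, $Q$ is invariant under compactly supported changes of the radial co-ordinate.

In the gauge $\varrho=0$, the quadratic action for $\Psi=(\eta,\xi)$ is proportional to $\int({\cal K}[\partial_t\Psi]-Q[\Psi])\,dt$, with

$$
{\cal K}=\int\frac{r^3}{A}\left(\tfrac12\eta^2+x\xi^2+2\theta\eta\zeta\right)d\tau .
$$

The last term comes from the contribution $8\,\partial_t[k\,\partial_t(N^{-1})/A]$ to $\sqrt{-g}\,{\cal R}_{GB}^2$. We substitute (3.2), integrate the $\eta\eta'$ term by parts, and use $s'=kT-S+4jy-2N^2(H+y)$. The result is

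$$
{\cal K}=\int\frac{r^3}{A}\left[x\left(\xi-\frac{\theta v}{s}\eta\right)^2+\frac{2N^2T^2}{s^2}\,\Delta_t\,\eta^2\right]d\tau . \tag{3.4}
$$

The terms of $Q$ which are quadratic in derivatives combine into

$$
\int rA\left[x\left(\xi'-\frac{\theta v}{s}\eta'\right)^2+\frac{2N^2T^2}{s^2}\,\Delta_r\,\eta'^2\right]d\tau .
$$

Thus one characteristic speed is that of light, and the other is $(\Delta_r/\Delta_t)^{1/2}$ times as large.

The perturbation equations have the form $\partial_t^2\Psi=-{\cal H}\Psi$, where ${\cal H}$ is real and symmetric in the inner product ${\cal K}$. By the number of unstable modes we mean the index of $Q$: the largest dimension of a space of smooth, compactly supported perturbations on which $Q$ is negative definite.

For any self-adjoint realization of ${\cal H}$, the negative spectral subspace has at least this dimension, and it generates exponentially growing solutions. When the index is finite, it equals the number of negative eigenvalues of the Friedrichs realization. The condition $\Delta_t>0$ is used only for this interpretation.

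## IV. Gravitational instabilities

We first reduce statement (A) to a pointwise inequality for the equilibrium solution. The next two subsections establish that inequality, and the last one proves (B).

### A. Existence of instabilities

Take $\eta=\varrho=0$, so that $\zeta=-xv\xi/s$. Expanding (3.1) gives

$$
Q=\int W\left[\xi'^2+(3w^2-1)\xi^2+2\zeta(v\xi'+wq\xi)-\frac{2B}{x}\zeta^2\right]d\tau , \tag{4.1}
$$

where

$$
B=1-Y+3uN^2=ms+N^2(1+3u)-Z-X .
$$

Between consecutive nodes of $w$ there is a zero of $v$. These $n-1$ zeros divide the half-line into $n$ intervals. For each interval $I$ we take the trial function

$$
\xi_I=hv\ \text{ on } I,\qquad \xi_I=0\ \text{ elsewhere},\qquad h=\exp\int_0^\tau\frac{2X}{s}\,d\tau .
$$

The Yang–Mills equation gives $v'+wq=-av$ and, on differentiating,

$$
-W^{-1}(Wv')'+(3w^2-1)v=a'v .
$$

After one integration by parts, (4.1) becomes

$$
Q[\xi_I]=\int_IWv^2\left[h'^2-\frac{4X}{s}hh'+\left(a'+\frac{4X}{s^2}(as-B)\right)h^2\right]d\tau
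=\int_IWh^2v^2\,\Phi\,d\tau , \tag{4.2}
$$

with

$$
\Phi=a'+\frac{4X}{s^2}\left[Z-(N+P)s-N^2(1+3u)\right]. \tag{4.3}
$$

We show below that $\Phi<0$ everywhere, that $2X/s\le1/8$, and that $v$ and $v'$ are bounded. Granting this for the moment, the boundary terms vanish. At the horizon $W$ and $v$ are $O(\tau)$, while at infinity $W=O(1/r)$, $h\le e^{\tau/8}$ and $\tau/\ln r\to1$.

For the same reasons, $\xi_I$ can be approximated by smooth functions of compact support in the norm $\int W(\xi'^2+\xi^2)\,d\tau$. The form (4.1) is continuous in this norm. The $n$ trial functions have disjoint supports, so $Q$ is negative definite on their span, and (A) follows.

### B. Bounds on the equilibrium solutions

We now prove that, for all $\tau>0$,

$$
X<\tfrac18\tilde N^2,\qquad P<\tfrac23K,\qquad L>\tfrac12 . \tag{4.4}
$$

The numerical constants below are bounds on explicit functions of one variable, rounded in the safe direction. In particular, since $N^2=1-k$,

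$$
k^2N\le0.2863,\quad k^3N\le0.2381,\quad k^5N^2\le0.067,\quad k^6N\le0.172 .
$$

Near the horizon $\tilde N\simeq(1-Y)\tau/2$ and $v\simeq-wq\tau/2$, so the limit of $X/\tilde N^2$ is at most $1/24$. Also $P\to0$ and $L\to V\ge1$. Thus (4.4) holds initially. Suppose that it first fails at $\tau_*$.

On $(0,\tau_*]$ we have $2\tilde N'=K-(1-\theta^2)Z-X-Y\le K$. Hence $K$ and $k$ stay positive, and

$$
[\ln(x/K^2)]'\le-P-2N+2\tilde N\le0 .
$$

It follows that $x\le\frac49K^2$ and $Y,Z\le\frac19K^2$. Moreover $\tilde N>0$, since at a zero we would have $2\tilde N'\ge7/9$. In particular $s\ge2\tilde N>0$.

Since $K\le kT$, we have $y\le\frac8{27}k^3N(1+y)^3$. This is violated at $y=0.092$, so by continuity

$$
y<0.092,\quad x\le0.53k^2,\quad P\le0.728k,\quad Y,Z\le0.1325k^2,\quad \bar Y,\bar Z\le0.1214k^2 . \tag{4.5}
$$

Equation (2.11) and $s\le2NT$ now give $m\ge0.397k/N$, so $2m>P$. Finally, (2.8) gives $2G(0)\le2k\bar Zy$, and therefore

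$$
0<LT\Delta_r={\cal B}(0)\le1-u-y,\qquad -0.092<\nu<1 . \tag{4.6}
$$

We exclude each of the three possible equalities at $\tau_*$ in turn.

*The gauge field.* Suppose that $X=\tilde N^2/8$. Since $|wq|\le2/(3\sqrt3)$,

$$
(\sqrt X)'\le-(m-\tfrac12P)\sqrt X+0.1815K .
$$

From (2.11) we obtain $m\tilde N+\tilde N'=k-Y-y(\mu-k/2)$. Here $y(\mu-k/2)\le y(k+Z+X)/2\le0.06k$. Thus

$$
m\tilde N+\tilde N'-\tfrac12P\tilde N\ge K\left(0.86-\tfrac19K-\tfrac13\tilde N\right)\ge0.526K>0.1815\sqrt8\,K .
$$

So $\sqrt X-\tilde N/\sqrt8$ is strictly decreasing at $\tau_*$, which is a contradiction.

*The dilaton.* Suppose that $P=2K/3$. Then $0\le(P-2K/3)'\le D-mP$. By (2.4) this means that $L\ge\ell$, where $T\ell=1-2y-b$ and $\frac12<\ell\le1$. Hence ${\cal B}(\ell)\ge0$, and so $u\le2x^2G(\ell)$. On the other hand,

$$
2G(\ell)-6k\mu\ell=-k\bar Z(\ell+2\nu)-k\bar X(2V+\ell)-k\bar Y(2V+2-\ell)-(\bar Z+\bar X)^2+\bar Y^2\le0 .
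$$

Writing $\kappa=6xkN/(KT)$, we deduce

$$
\tfrac23\le\kappa(1-2y-b),\qquad \kappa\le\tfrac83k^2N\le0.764 . \tag{4.7}
$$

In particular $k^2N\ge1/4$, so $k\ge0.64$. Also $K=kT-\theta^2Z\ge0.978k$. It follows that $y=\kappa K^2T/(9k)\ge0.068\kappa$ and $b=yP/N\ge0.69y$. Then

$$
\kappa(1-2y-b)\le\kappa(1-0.18\kappa)<0.66,
$$

which contradicts (4.7).

*The curvature.* Suppose that $L=1/2$. Then ${\cal B}\equiv{\cal B}(1/2)$ vanishes at $\tau_*$, and ${\cal B}'\le0$ there. We have

$$
{\cal B}=1-\Sigma-\tfrac12T-2x(X+Y)+x^2J,
$$

where

$$
J=2G(\tfrac12)=\tfrac32k^2V+k\bar Z(1-2\nu)-k\bar X(1+2\nu)-k\bar Y(5+2\nu)-(\bar Z+\bar X)^2+\bar Y^2 . \tag{4.8}
$$

First let $k\le0.72$. Then (4.5) gives $x\le0.275$, $P\le0.525$, $xP\le0.1443$ and $y\le0.0763$. Also $s=2N+xP(2-3k)\ge1.035$ and $ms\le0.824$, so $m\le0.8$. Hence $\Sigma\le0.344$, $2x(X+Y)\le0.058$ and $J\ge-0.15$. These bounds give ${\cal B}>0.04$, so this case does not occur.

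Now let $k>0.72$. Then $m\ge N$, so $0\le\nu<1$. We also have

$$
\bar X\le0.05k,\qquad \bar S\le k/4,\qquad 0<j\le k/4,\qquad \gamma\ge j,\qquad H=(1-y)/2 .
$$

Regard $J$ as a function of $k,V,\bar X,\bar Y,\bar Z$, and let subscripts denote partial derivatives. Put $\Theta=VJ_V+\bar XJ_{\bar X}+\bar YJ_{\bar Y}+\bar ZJ_{\bar Z}$. From (4.8),

$$
\begin{gathered}
J\le(1.63+1.5\nu)k^2,\quad J_k\le(3.13+3\nu)k,\quad k^2\le J_V\le1.5k^2,\quad J_{\bar Z}\le k,\\
J_{\bar X},J_{\bar Y}<0,\quad |J_{\bar X}|+|J_{\bar Y}|\le10.35k,\quad 0\le\Theta\le3.13k^2 .
\end{gathered}
$$

The derivative ${\cal B}'$ is the sum of the seven terms on the left below, which we bound using (2.12):

$$
\begin{aligned}
-(1-x^2J_V/T)\,u'&\ge(0.154+0.484\nu)\,k/N+0.7\,xPj,\\
-(\tfrac52+x^2\Theta/T)\,y'&\ge1.25N-3.12\,xPj,\\
-b'&\ge(0.908-b)P,\\
-2(P+2N)x^2J&\ge-(3.26+3\nu)\,\theta^2(P+2N),\\
-2Nj\,x^2J_k&\ge-(1.57+1.5\nu)\,\theta^2N,\\
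x^2J_{\bar Z}Z'/T&\ge-\theta P/4,\\
x^2(J_{\bar X}X'+J_{\bar Y}Y')/T-2[x(X+Y)]'&\ge-N/2 .
\end{aligned}
$$

The first line uses $1-1.5\theta^2\ge0.703$, $H+u=T(\frac12+\nu)$ and $2\mu\ge(0.878+\nu)k$. The sixth uses $-\frac12\le xP'<0$. The last uses $2m>P$ and $|f|\le0.1284N$.

Adding these lines, and using $\theta\le0.53k^3$ and $b\le0.281k^4$, we find

$$
\begin{aligned}
\frac Nk{\cal B}'\ge{}&0.154+\nu\left[0.484-0.281\,(7.5k^5N^2+2.184k^6N)\right]-(1-k)(2.274k^5-0.75)\\
&-0.728N\,(0.281k^4+0.454k^3+0.917k^6-0.908)_+ ,
\end{aligned}
$$

where $(\cdot)_+$ denotes the positive part. The coefficient of $\nu$ is positive. By convexity, the two subtracted terms are at most

$$
7.62(1-k)(k-0.8)_+\le0.077\qquad\text{and}\qquad 0.728\cdot6.2\,N(k-0.88)_+\le0.073 .
$$

Hence ${\cal B}'>0$, which is a contradiction. This proves (4.4), and (4.5) and (4.6) hold everywhere.

Two further bounds follow. First, if $k\le0.65$, then $s\ge2N$ and

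$$
ms\le k+Z+\tfrac18N^2<(N+P)s,
$$

so $a<0$. At $k=0.65$ we have $j>0$, so $k$ cannot return above this value once it has reached it. In this outer region the energy $E=\frac12v^2-\frac14q^2$ increases, because $E'=-av^2$. Its limit must be zero, since $w\to\pm1$. Thus $E\le0$ there, which means that $X\le Y$. In particular $v$ and $v'$ are bounded. Together with (4.4), this gives, for all $\tau$,

$$
X\le\min\left(0.1325k^2,\ \tfrac18N^2\right)\le0.081k,\qquad \bar S\le k/4 . \tag{4.9}
$$

Second, (2.13) shows that the ratio $(P+2\theta m)/(2mT+\theta P)$ never exceeds its horizon value $x_h$. With $p=P/m$ and $z=\theta p/T$, this gives $\theta(2-\frac49p)\le\frac89T-p$. Since $T<1.092$, we obtain

$$
0\le p<1,\qquad z\le p\,\frac{8/9-p/1.092}{2-4p/9}\le\tfrac12p(1-p). \tag{4.10}
$$

### C. The sign of $\Phi$

We can now return to (4.3). Since $2\tilde N\le s\le2NT$ and $X\le\tilde N^2/8$,

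$$
\Phi\le a'+\frac Z8-X\left(\frac2T+\frac1{T^2}\right).
$$

With $\lambda=1-L$, the field equations give

$$
a'=\Xi-D+p\mu-(1-p)m^2,
$$

$$
\Xi\equiv\mu-\gamma-j=-k+\tfrac32k\lambda+k\nu(\lambda-\tfrac12)+\tfrac12\bar S\nu+\tfrac12(\bar Z+\bar X-\bar Y)\lambda+\bar X+2\bar Y . \tag{4.11}
$$

We begin with $D$. The function $G(L)$ is increasing, so $2G\ge J$. By (4.5), (4.6) and (4.9),

$$
J=\tfrac32k^2+k\nu(\tfrac32k-2\bar S)+\bar Z(k-\bar Z-2\bar X)-\bar X(k+\bar X)-\bar Y(5k-\bar Y)\ge k^2(1.27-0.61k).
$$

Hence

$$
-D\le2X+\delta,\qquad \delta=x\left(\tfrac12-1.27k^2+0.61k^3\right)_+ .
$$

Next, $\partial\Xi/\partial\lambda=\mu+k(1+V)/2>0$ and $\lambda=(\Sigma+y-xD)/T$. We may therefore replace $\lambda$ in (4.11) by its non-negative upper bound

$$
\lambda_*=\min\left\{\frac12,\ \frac{\Sigma+y+x(2X+\delta)}{T}\right\}.
$$

The definition of $z$ gives $ku/T=zm^2$, $ky/T=z\mu$ and $kb/T=zpm^2$. Therefore

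$$
\tfrac32k\lambda_*\le\tfrac32z\left[(1+p)m^2+3\mu\right]+\frac{3\theta}{2T}(2X+\delta).
$$

Considering the two signs of $\nu$ separately, we also find

$$
k\nu(\lambda_*-\tfrac12)+\tfrac12\bar S\nu\le\tfrac18zm^2+\tfrac12z\mu .
$$

Finally we add $3/5$ times the constraint, written as

$$
0=k+z(m^2-\mu)+\bar Z+\bar X-\bar Y-2\mu ,
$$

and use $\bar Z\le p^2m^2/4$ in this added term. The terms in $\bar Y$ and the remaining term in $\bar Z$ add up to

$$
1.4\bar Y+\tfrac12(\bar Z-\bar Y)\lambda_*\le0.17k^2 .
$$

Since $\theta/T\le0.486k^3$, the total coefficient of $X$ is at most

$$
2+\frac{3\theta}{T}-\frac{0.15}{T}-\frac1{T^2}\le1.03+1.46k^3 .
$$

Collecting everything, we have

$$
\Phi\le-0.4k+c_1\mu+c_2m^2+0.17k^2+\tfrac18Z+(1.03+1.46k^3)X+(1+0.73k^3)\,\delta , \tag{4.12}
$$

where

$$
c_1=p+4.4z-1.2,\qquad c_2=p-1+(2.225+1.5p)z+0.15p^2 .
$$

By (4.10),

$$
c_1\le3.2p-2.2p^2-1.2\le-0.036,\qquad
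c_2\le-1+2.1125p-0.2125p^2-0.75p^3\le0.27p^2 .
$$

The last inequality holds because $1-2.1125p+0.4825p^2+0.75p^3$ has a positive minimum on $[0,1]$, near $p=0.778$. Since $\mu\ge0.39k$ and $pm=P$, (4.12) becomes

$$
\frac\Phi k\le-0.414+\left[0.33k+(1.03+1.46k^3)\frac Xk\right]+0.53k\,(1+0.73k^3)\left(\tfrac12-1.27k^2+0.61k^3\right)_+ .
$$

The square bracket is at most $0.33$. For $k\le0.61$ this follows from $X\le0.1325k^2$. For $k\ge0.61$ it follows from $X\le(1-k)/8$ and $1.03+1.46k^3\le2.64k$. The last term has its maximum near $k=0.455$ and is less than $0.077$. We conclude that

$$
\Phi\le-0.007\,k<0 \tag{4.13}
$$

everywhere outside the horizon. This completes the proof of (A).

### D. Counting the number of unstable modes

It remains to show that the index is at most $n$ when $\epsilon=x_h$ is small. In this subsection, $C$ and the constants in $O(\cdot)$ are independent of $\epsilon$ and $n$. We write $\omega=(v^2+w^2)^{1/2}$.

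We first sharpen the bounds on the background. Since $\mu\le C$, we have $\Delta_r\ge1-C\epsilon^2$. By (4.6), $L$ is then bounded, and so are $j$, $\gamma$ and $G$.

In the inner region $k\ge0.65$ we have $\tilde N'\ge1/5$, so $\tau\le3$ and $N\ge\tau/5$. Since $a\ge-2$, equation (2.7) bounds $v$ there. In the outer region $v^2\le1/2$. Hence $D=O(\epsilon)$. Integrating $P'+(m+N)P=D$, with $m+N\ge1/2$, gives

$$
P=O(\epsilon N),\qquad H=O(\epsilon^2),\qquad (\theta/T)'=O(\epsilon N),\qquad s\ge N .
$$

On a fixed initial interval of $\tau$ we have $a>0$. There $E$ decreases, so $|w|\le|w_h|$ and $|v|\le|w_h|\tau$. It follows that $|v|\le CN\omega$ everywhere, and therefore $|av|\le C\omega$.

To estimate $Q$, we choose the gauge

$$
\varrho=-\frac{\theta\eta}{2T}.
$$

The corresponding perturbations in the gauge $\varrho=0$ are $s\eta/(2NT)$ and $\xi-v\varrho/N$, so the correspondence is one to one. The terms in $\eta'$ and $m\eta$ cancel from (3.2), leaving

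$$
s\zeta=\left[T(\theta/T)'+\tfrac12P+\theta P+\frac{\theta^2P}{2T}\right]\eta-xv\xi .
$$

Thus

$$
|\zeta|\le C(\epsilon|\eta|+x\omega|\xi|),\qquad |\varrho|+|\varrho'|\le C\epsilon(|\eta|+|\eta'|).
$$

The function $m$ diverges at the horizon, but $mN$ and $mP$ are bounded. The only terms of ${\cal L}_2$ with unbounded coefficients are therefore

$$
m(2\varrho'+x\eta')(\varrho+\zeta)+mx(\eta-2\varrho)\eta' .
$$

In the first of these, $|m(2\varrho'+x\eta')|\le C\epsilon(|\eta|+|\eta'|)$. The second equals $mx(1+\theta/T)\eta\eta'$. Integrating it by parts with $(rAm)'=rA(2\mu-\gamma)$ leaves $O(\epsilon)\eta^2$.

The remaining terms of ${\cal L}_2$ are

$$
-\tfrac14\eta'^2-\tfrac12x\left[\xi'^2+(3w^2-1)\xi^2\right]-x(\eta-\varrho+\zeta)v\xi'+x(\eta-\varrho-\zeta)wq\xi ,
$$

together with a quadratic form in $\eta,\eta',\varrho,\varrho',\zeta$. The coefficients of this form are bounded, and those of $\eta^2$, $\eta\eta'$ and $\eta'^2$ are $O(\epsilon)$. The Cauchy–Schwarz inequality now gives

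$$
Q\ge\tfrac12\int rA\,\eta'^2d\tau+Q_0-C\sqrt\epsilon\int\left[rA(\eta^2+\eta'^2)+W(v^2\xi'^2+\omega^2\xi^2)\right]d\tau , \tag{4.14}
$$

where $Q_0=\int W[\xi'^2+(3w^2-1)\xi^2]\,d\tau$.

The dilaton terms are controlled by $(rA)'\ge rA/2$. After an integration by parts, this yields

$$
\int rA\,\eta^2d\tau\le16\int rA\,\eta'^2d\tau .
$$

For the gauge field, we impose the $n$ linear conditions that $\xi$ vanish at the nodes of $w$. These zeros of $w$ are simple, so $\xi=w\chi$ with $\chi$ smooth. By (2.7),

$$
Q_0=\int W\left(w^2\chi'^2+2w^4\chi^2\right)d\tau .
$$

Now integrate the two identities

$$
\begin{aligned}
(Ww^3v\chi^2)'&=W(3w^2v^2-w^4q)\chi^2+2Ww^3v\chi\chi',\\
(Wwv^3\chi^2)'&=W(v^4-2awv^3-3w^2v^2q)\chi^2+2Wwv^3\chi\chi' .
\end{aligned}
$$

The first gives $2\int Ww^2v^2\chi^2d\tau\le Q_0$. Using $|av|\le C\omega$ and $|v|\le C$, the second then gives $\int Wv^4\chi^2d\tau\le CQ_0$. Together these imply

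$$
\int W(v^2\xi'^2+\omega^2\xi^2)\,d\tau\le CQ_0 .
$$

On a subspace of codimension $n$, (4.14) therefore reduces to

$$
Q\ge\left(\tfrac12-C\sqrt\epsilon\right)\left(\int rA\,\eta'^2d\tau+Q_0\right).
$$

This is non-negative when $\epsilon$ is smaller than a constant $\epsilon_0$ which does not depend on $n$. The index is then at most $n$, and with (A) this proves (B).

## V. Conclusions

We have shown that an $n$-node stringy coloured black hole has at least $n$ unstable modes in the gravitational sector, whatever its horizon radius. With the $n$ sphaleronic modes counted in [3], it has at least $2n$ spherically symmetric instabilities. The proof uses neither an expansion in $\alpha'$ nor catastrophe theory. It applies arbitrarily close to the minimum size, because the bounds (4.4) need only the sign of $\Delta_r$. For horizon radii above a single threshold, valid for all $n$, each sector contains exactly $n$ unstable modes.

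Our results concern solutions with the three properties listed in section II. We have not proved that these solutions exist, nor derived the monotonicity of the dilaton; both rest on the numerical work of [10,11], as summarized in [3]. We have also not estimated $\epsilon_0$, and we leave open whether the count remains exactly $n$ close to the minimum size. The neutral black holes acquire an unstable branch there, whereas the mass curves of [11] suggest that the coloured ones gain no extra mode. In either case, the stringy corrections cannot reduce the number of gravitational instabilities below the number of nodes.
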